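\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mubt}{M_{\rm ubt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\begin{document}

\title{The Monotone Upper Bound Problem\\ up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $M(d,n)$ be the largest number of vertices on an increasing edge-path on a
simple $d$-polytope with $n$ facets, and let $\Mubt(d,n)$ be the largest number
of vertices that such a polytope can have. Pfeifle and Ziegler (2004) proved that
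$M(6,9)<\Mubt(6,9)$, and asked whether $M(d,n)$ becomes much smaller than
$\Mubt(d,n)$ for large parameters.

We show that it does not: there is an absolute constant $c>0$ with
$M(d,n)\ge c\,\Mubt(d,n)$ for all $n>d\ge2$. In particular, $M(d,2d)$ has order
$(3\sqrt3/2)^d/\sqrt d$. Moreover, the ratio $M(d,n)/\Mubt(d,n)$ tends to~$1$
whenever the dimension $d$ or the corank $n-d$ is $o(\sqrt n)$.

The proof uses iterated lexicographic lifts, auxiliary facets that reverse the
objective function and are then recycled, a maximal inequality for random
lattice paths, and wedges.
\end{abstract}

\section{Introduction}

A run of the simplex algorithm on a nondegenerate linear program follows a
\emph{monotone path}: an edge-path along which a linear function strictly
increases. In 1965 Klee~\cite{Klee} raised the question of how many vertices such
a path can have. Write $M(d,n)$ for the maximum over all simple $d$-polytopes with
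$n$ facets, and $r=n-d$ for the \emph{corank}. By McMullen's Upper Bound
Theorem~\cite{McMullen}, a $d$-polytope with $n$ facets has at most
\begin{equation}\label{eq:ubt}
  \Mubt(d,n)\ =\ \binom{r+\lfloor d/2\rfloor}{r}+\binom{r+\lceil d/2\rceil-1}{r}
\end{equation}
vertices, so $M(d,n)\le\Mubt(d,n)$. This leads to the following problem
\cite[Problems 3.11* and 8.41*]{Ziegler}.
\medskip

\noindent\textbf{The Monotone Upper Bound Problem.}
\emph{Determine how close $M(d,n)$ comes to $\Mubt(d,n)$.}
\medskip

\noindent
The two numbers are known to agree
\begin{compactitem}[~$\bullet$~]
\item for $d\le4$ (Pfeifle~\cite{Pfeifle}),
\item for $r\le2$ (G\"artner, Solymosi, Tschirschnitz, Valtr \& Welzl~\cite{GSTVW}), and
\item for $(d,n)=(5,8)$ (Pfeifle \& Ziegler~\cite{PZ}).
\end{compactitem}
However, the main result of~\cite{PZ} is that $M(6,9)<\Mubt(6,9)=30$.

For large parameters, the known lower bounds come from the Klee--Minty
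cubes~\cite{KM} and from the deformed products of Amenta \& Ziegler~\cite{AZ}.
These give the correct order $n^{\lfloor d/2\rfloor}$ when $d$ is fixed, but they
miss~\eqref{eq:ubt} by a factor that is exponential in~$d$. Pfeifle and Ziegler
therefore asked whether $M(d,n)\ll\Mubt(d,n)$ for large $n\ge d+3$, $d\ge6$. They
singled out the case $n=2d$, where their bounds were $2^d$ and roughly $2.6^d$.

We answer this question in the negative, in the whole range of parameters. The
main steps are these:
\begin{compactitem}[~$\bullet$~]
\item We add two dimensions and two facets at a time, by lexicographic lifts. The
  vertices of interest obey Gale's evenness criterion, and the path runs through
  them like a counter.
\item To reset the lower digits of the counter we insert auxiliary facets, called
  \emph{switches}, on which the objective function is reversed.
\item Two steps later a switch is moved out of the way, and its inequality can be
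  used again for another purpose. Thus switches cost almost nothing.
\item There are enough spare inequalities if the counter stays in a suitable
  corridor, and at least half of its states do.
\item When the corank is small, even a bounded number of unused facets is too
  expensive. We put them to use by wedging.
\end{compactitem}
Reversing the objective function by small perturbations is the idea of~\cite{KM}
and~\cite{AZ}. Lexicographic extensions in pairs underlie Padrol's Gale sewing of
neighborly polytopes~\cite{Padrol}, wedges go back to Klee \& Walkup~\cite{KW},
and the zigzag of Section~\ref{sec:smalldim} resembles the $4$-dimensional path
of~\cite{Pfeifle}. The new ingredient is the recycling of switches.

\begin{maintheorem}
Let $n>d\ge2$.
\begin{compactenum}[\upshape(a)]
\item There is an absolute constant $c>0$ such that
  \[ c\,\Mubt(d,n)\ \le\ M(d,n)\ \le\ \Mubt(d,n). \]
  In particular, $M(d,2d)=\Theta\big((3\sqrt3/2)^d/\sqrt d\,\big)$.
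\item One has
  \[ M(d,n)\ \ge\ \Big(1-\frac{28\min(d,n-d)^2}{n}\Big)\,\Mubt(d,n). \]
  In particular, $M(d,n)\sim\Mubt(d,n)$ if the dimension or the corank is fixed
  and $n\to\infty$. In corank three, $M(d,d+3)=d^3/24+O(d^2)$.
\end{compactenum}
\end{maintheorem}

\noindent
The same bounds hold if non-simple polytopes are admitted, because~\eqref{eq:ubt}
bounds these as well. The constant $c$ that we obtain is tiny, and we do not
optimize it.

\section{The combinatorial model}

It is convenient to work with lists of inequalities, some of which may be redundant.

\begin{definition}
A \emph{system} on $\R^D$ consists of finitely many affine functions, the
\emph{constraints}, and an affine \emph{objective}~$f$. It is \emph{bounded} if the
polyhedron on which all constraints are nonnegative is bounded.
\begin{compactenum}[(a)]
\item A \emph{basis} is a set $\B$ of $D$ constraints with independent linear
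  parts. Their common zero $q$ is a \emph{basic point}. The \emph{multipliers}
  $\lambda_s$ at $q$ are defined by $f=f(q)+\sum_{s\in\B}\lambda_s s$.
\item A basic point is a \emph{simple vertex} if all constraints outside its basis
  are positive there. Two simple vertices are \emph{adjacent} if their bases differ
  in one element.
\item A \emph{monotone path} is a sequence of simple vertices, each adjacent to the
  next, along which $f$ strictly increases.
\end{compactenum}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $n>d\ge2$.
\begin{compactenum}[\upshape(a)]
\item If a bounded system on $\R^d$ with at most $n$ constraints has a monotone path
  with $N$ vertices, then $M(d,n)\ge N$.
\item A system with a monotone path can be made bounded by adding one constraint
  that is positive on the path.
\item $M(d+1,n+1)\ge M(d,n)$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) A monotone path survives small perturbations, so we may assume that the polytope
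is simple. If it has fewer than $n$ facets, repeatedly truncate the last vertex of
the path. (b) Add $K-\sum_s s$, where $s$ runs over all constraints and $K$ is
large. (c) Add a variable $x$, add the constraint $x$, and replace one constraint
$s$ by $s-x$. The old path lies in the face $x=0$, and (a) applies.
\end{proof}

The states of our counter will be sequences $0\le a_1\le\dots\le a_k\le r$. There
are
\[ G(k,r)\ :=\ \binom{k+r}{r} \]
of them. By~\eqref{eq:ubt}, we have $\Mubt(d,d+r)\le2\,G(\lfloor d/2\rfloor,r)$.

\begin{definition}
A \emph{corridor} is a pair of nondecreasing finite sequences of integers with
$0\le A_m\le B_m$. Its \emph{widths} are $W_m=B_m-A_m+1$, and we put $W_{-1}=W_0=0$.
A sequence $a_1\le\dots\le a_m$ of integers is \emph{admissible} if
$A_i\le a_i\le B_i$ for all $i\le m$. The \emph{cost} of the corridor is
\[ \max_m\ \big(B_m+W_{m-2}+W_{m-1}+W_m+2\big). \]
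\end{definition}

\begin{lemma}\label{lem:corridor}
Let $k,r\ge1$ and $\rho=r/(k+1)$. There is a corridor of length $k+2$ and cost at
most $r+1600(1+\rho)$, with $A_m=B_m=r$ for $m>k$, that has at least
$\frac12G(k,r)$ admissible sequences of length~$k$.
\end{lemma}

\begin{proof}
Choose $0=a_0\le a_1\le\dots\le a_k\le a_{k+1}=r$ uniformly at random. The $k+1$
gaps $a_{i+1}-a_i$ are exchangeable. The sum $b_t=r-a_{k+1-t}$ of the last $t$ gaps
has a beta-binomial distribution, with mean $\rho t$ and variance
\[ \frac{r\,t\,(k+1-t)(k+1+r)}{(k+1)^2(k+2)}\ \le\ t\rho(1+\rho). \]
Put $K=222(1+\rho)$. We claim that with probability at least $\frac12$,
\begin{equation}\label{eq:corridor}
  |b_t-\rho t|\ \le\ \tfrac1{10}\rho t+K\qquad\text{for all }1\le t\le k.
\end{equation}
Let $t_0=\lceil200(1+\rho)/\rho\rceil$, so that $\rho t_0\le201(1+\rho)$. If
$t_0>k+1$, then $r\le K$ and \eqref{eq:corridor} always holds. Otherwise we use
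that, by exchangeability, the averages $b_t/t$ for $t=k+1,k,\dots,t_0$ form a
martingale. By the Kolmogorov--Doob inequality,
\[ \Pr\Big[\max_{t\ge t_0}|b_t/t-\rho|>\tfrac1{10}\rho\Big]
   \ \le\ \frac{100(1+\rho)}{\rho\,t_0}\ \le\ \frac12. \]
Outside this event \eqref{eq:corridor} holds for $t\ge t_0$. It then holds for
$t<t_0$ too, since $b_t$ and $\rho t$ both lie between $0$ and
$\frac{11}{10}\rho t_0\le K$.

For $m\le k$, let $A_m$ and $B_m$ be the least and the greatest value of
$a_m\in\{0,\dots,r\}$ allowed by~\eqref{eq:corridor}, where $t=k+1-m$. Both are
nondecreasing in~$m$, and
\[ B_m\le r-\tfrac9{10}\rho t+K,\qquad W_m\le\tfrac15\rho t+2K+1. \]
Hence $B_m+W_{m-2}+W_{m-1}+W_m+2\le r+\frac35\rho+7K+5\le r+1600(1+\rho)$. The same
bound holds for $m=k+1$ and $m=k+2$, where $B_m=r$ and $W_m=1$.
\end{proof}

\section{Lexicographic lifts}\label{sec:lift}

To \emph{lift} a system on $\R^D$, we add two variables $x,y$ and replace each
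constraint $s$ by $s+u_sx+v_sy$. A constraint keeps its name, and the objective is
unchanged. The coefficients depend on a parameter~$T$. All asymptotic notation refers
to $T\to\infty$ with the old system fixed, and all assertions are meant for large~$T$.
We say that $s$ is lifted with \emph{weight} $\omega$ and \emph{sign} $\eps=\pm1$ if
it is replaced by
\[ s-\eps\,T^{\omega}x+T^{2\omega}y. \]

Let $q$ be a basic point of the old system, not necessarily feasible, with
basis~$\B$. Suppose that for some $w\ge0$ and some $s^*\in\B$ with
$\lambda_{s^*}\ne0$ we have
\[ |u_{s^*}|=T^w,\qquad u_s=o(T^w)\ \text{ for }s\in\B\setminus\{s^*\},\qquad
   v_s=O(T^{2w})\ \text{ for }s\in\B. \]
The lifted members of $\B$ vanish on a plane $E_q$ with coordinates $x,y$. On this
plane the old variables equal $q+O(T^w)x+O(T^{2w})y$. So the lifted constraints and
the objective restrict to
\begin{align}
  s\ &=\ s(q)+\big(u_s+O(T^w)\big)\,x+\big(v_s+O(T^{2w})\big)\,y,\label{eq:s}\\
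  f\ &=\ f(q)+(1+o(1))\,\Lambda\,x+O(T^{2w})\,y,
  \qquad \Lambda:=-\lambda_{s^*}u_{s^*}.\label{eq:f}
\end{align}
Here $s(q)$ denotes the value of the old constraint. When we lift a system on
$\R^0$, we take $f=-x$ as the new objective. Then \eqref{eq:s} and~\eqref{eq:f} hold
with $w=0$ and $\Lambda=-1$.

\begin{lemma}\label{lem:lift}
Let $s,s'$ be lifted with the same sign $\eps$ and with weights $\alpha,\beta$,
where $w<\alpha<\beta$ and $s(q)>0$.
\begin{compactenum}[\upshape(a)]
\item The constraints $s,s'$ have a unique common zero $p$ in $E_q$. It is a basic
  point, its old coordinates tend to~$q$, and
  \[ x\sim\eps\,s(q)\,T^{-\alpha},\qquad y\sim s(q)\,T^{-\alpha-\beta}. \]
\item Let $t$ be lifted with weight $\gamma$. If $\gamma<\alpha$, then $t(p)\to t(q)$.
  If $\gamma>\beta$, or if $\gamma>\alpha$ and $t$ has sign $-\eps$, then $t(p)>0$.
  If $\alpha<\gamma<\beta$ and $t$ has sign $\eps$, then $t(p)<0$.
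\item Along any line in $E_q$ of slope $dy/dx=o(T^{-w})$ we have $df/dx\sim\Lambda$.
  This applies to the zero line of every constraint of weight greater than~$w$.
\item The multiplier of $s'$ at $p$ is nonzero and has the sign of $\eps\Lambda$.
\end{compactenum}
\end{lemma}

\begin{proof}
Substitute $x=\eps T^{-\alpha}\xi$ and $y=T^{-\alpha-\beta}\eta$ in~\eqref{eq:s}.
The equations $s=0$ and $T^{\alpha-\beta}s'=0$ converge to the nonsingular system
$\xi=s(q)$, $\eta=\xi$. This gives~(a). For (b), the two terms added to $t$ have
orders $T^{\gamma-\alpha}$ and $T^{2\gamma-\alpha-\beta}$. Both tend to $0$ if
$\gamma<\alpha$, the first dominates if $\alpha<\gamma<\beta$, and the second
dominates if $\gamma>\beta$. Part~(c) follows from~\eqref{eq:f}, since a constraint
of weight $\gamma>w$ has a zero line of slope $\sim\pm T^{-\gamma}$. Finally, along
the zero line of $s$ we have $ds'/dx\sim\eps T^{2\beta-\alpha}$, and the multiplier
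in~(d) is the quotient of $df/dx$ by this number.
\end{proof}

\section{Finding long paths}\label{sec:main}

This section contains the main construction.

\begin{proposition}\label{prop:main}
Given a corridor of length $k$ and cost at most an integer $R$, there is a system on
$\R^{2k}$ with $2k+R$ constraints and a monotone path that has a separate vertex for
each admissible sequence of length~$k$.
\end{proposition}

\subsection{The construction}

We build systems $S_m$ on $\R^{2m}$ with $2m+R$ constraints. The system $S_0$ consists
of $R$ copies of the constant~$1$. Put $\ell_m=B_m+2m$ and $\ell_0=0$. Some
constraints of $S_m$ will carry names: there is a \emph{list}
$c_1,\dots,c_{\ell_m}$, and there are \emph{switches} $t_{i,a}$, $A_i\le a\le B_i$,
of the \emph{levels} $i=m-2,m-1,m$ (as far as $i\ge1$). We define
\[ \omega(c_j)=j,\qquad \omega(t_{i,a})=a+2i-\tfrac12, \]
and call one constraint \emph{heavier} than another if its value of $\omega$ is larger.

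To pass from $S_{m-1}$ to $S_m$, first erase the names of the switches of level
$m-3$. Then use unnamed constraints to extend the list to $c_1,\dots,c_{\ell_m}$ and
to serve as the switches of level~$m$. There are enough of them, because the bound on
the cost says that
\[ \ell_m+W_{m-2}+W_{m-1}+W_m\ \le\ R+2(m-1). \]
Now lift as follows, with $T$ large in terms of $S_{m-1}$:
\begin{center}
\begin{tabular}{l|l}
constraint $s$ & is replaced by\\\hline
\rule{0pt}{2.8ex}list member, or switch of level $m$ & $s-T^{\omega(s)}x+T^{2\omega(s)}y$\\
switch of level $m-1$ & $s+T^{\omega(s)}x$\\
switch of level $m-2$ & $s+T^{3\ell_m}y$\\
unnamed & $s$
\end{tabular}
\end{center}
Finally, add $x$ and $y$ as two unnamed constraints. The face $x=y=0$ of $S_m$ is
$S_{m-1}$, so \emph{every monotone path of $S_{m-1}$ is a monotone path of~$S_m$}.
This is why constraints can be reused without harm.

\begin{definition}
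Let $j=a+2i-1$. The \emph{pair} of level $i$ and label $a$ comes in three
\emph{states}, ordered by $-<0<+$:
\[ -:\ \{c_j,\,t_{i,a}\},\qquad 0:\ \{c_j,\,c_{j+1}\},\qquad +:\ \{t_{i,a},\,c_{j+1}\}. \]
For an admissible sequence $a=(a_1,\dots,a_m)$, let $p(a;\sigma,\tau)$ be the common
zero in $S_m$ of the pairs of levels $1,\dots,m$ with labels $a_1,\dots,a_m$ and states
$0,\dots,0,\sigma,\tau$. For an admissible sequence $a$ of length $m-1$, put
\[ \first(a)=p(a,e;-,-),\qquad \last(a)=p(a,B_m;+,+), \]
where $e=\max(a_{m-1},A_m)$ is the least label that may follow~$a$.
\end{definition}

\noindent
For $m=1$ the state $\sigma$ is absent and $e=A_1$. Conditions on $\sigma$ are then
to be ignored.

\subsection{Signs and order}

\begin{lemma}\label{lem:signs}
The following hold in $S_m$.
\begin{compactenum}[\upshape(a)]
\item Each $p(a;\sigma,\tau)$ is a basic point. All constraints outside its basis are
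  positive there, with two exceptions: $t_{m-1,a_{m-1}}$ is negative if $m\ge2$ and
  $\sigma=0$, and $t_{m,a_m}$ is negative if $\tau=0$.
\item Fix $a_1,\dots,a_{m-1}$ and $\sigma$, and order the points $p(a;\sigma,\tau)$
  lexicographically by $(a_m,\tau)$. Then $f$ strictly increases in this order if
  $\sigma\ne-$, and strictly decreases if $\sigma=-$.
\item If $\sigma\ne-$, then the heaviest member of the basis of $p(a;\sigma,\tau)$ has
  a negative multiplier.
\item For $m\ge2$ and fixed $a,\tau$, the value $f(p(a;\sigma,\tau))$ strictly
  increases with~$\sigma$.
\end{compactenum}
\end{lemma}

\begin{proof}
We use induction on $m$. Let $q=p(a_1,\dots,a_{m-1};0,\sigma)$ in $S_{m-1}$; for $m=1$
let $q$ be the point $\R^0$. The basis of $q$ contains no switch of level $m-2$. Its
heaviest member $s^*$ satisfies $w:=\omega(s^*)\le a_{m-1}+2m-2$, and has a negative
multiplier by~(c). If $\sigma=-$, then $s^*$ is a switch and $u_{s^*}=T^w$. Otherwise
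$s^*$ is a list member and $u_{s^*}=-T^w$. So Section~\ref{sec:lift} applies to~$q$,
and
\begin{equation}\label{eq:Lambda}
  \Lambda>0\quad\text{if }\sigma=-,\qquad\qquad \Lambda<0\quad\text{otherwise.}
\end{equation}
The pair of level $m$ has weights $\alpha<\beta\le\ell_m$ with
$\alpha\ge a_m+2m-1>w$, and its members are positive at~$q$. By
Lemma~\ref{lem:lift}(a), the point $p=p(a;\sigma,\tau)$ is basic, has $x,y>0$, and
lies over a point that tends to~$q$.

We check the constraints outside the basis at~$p$.
\begin{compactitem}[~$\bullet$~]
\item Unnamed constraints, list members and switches of level $m$ are positive at~$q$.
  They stay positive by Lemma~\ref{lem:lift}(a),(b), unless they have a weight strictly
  between $\alpha$ and~$\beta$. This happens only for $t_{m,a_m}$ when $\tau=0$, and
  that switch becomes negative.
\item Switches of level $m-1$ receive a positive term, so the positive ones stay
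  positive. The only negative one is $t_{m-1,a_{m-1}}$ for $\sigma=0$. It has
  $\omega<w$, so it changes by $o(1)$ and stays negative.
\item Switches of level $m-2$ tend to $+\infty$, since $\alpha+\beta<2\ell_m$.
\end{compactitem}
This proves~(a).

Two consecutive points in~(b) lie on the zero line of a common list member of weight
greater than~$w$. This line has positive slope. The sum $\alpha+\beta$ increases from
the first point to the second, so $y$ decreases, and hence so does~$x$. Now (b) follows
from Lemma~\ref{lem:lift}(c) and~\eqref{eq:Lambda}. Part~(c) is
Lemma~\ref{lem:lift}(d). Part~(d) follows from (b) for $S_{m-1}$, since $f(p)\to f(q)$.
\end{proof}

In particular, $p(a;\sigma,\tau)$ is a simple vertex whenever $\sigma,\tau\ne0$. Those
with the same $a_1,\dots,a_{m-1}$ and $\sigma$ form a path in the order of~(b), since
consecutive bases differ in one element.

\subsection{Resetting the counter}

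\begin{lemma}\label{lem:reset}
If $a$ and $a^+$ are lexicographically consecutive admissible sequences of length
$m-1$, then $S_m$ has a monotone path from $\last(a)$ to $\first(a^+)$.
\end{lemma}

\begin{proof}
For $m=1$ there is nothing to prove. Let $m\ge2$, write $\ell=\ell_m$, and argue by
induction.

Consider a point $q=p(a;0,\sigma)$ of $S_{m-1}$ with $\sigma=\pm$. If $m\ge3$, exactly
one constraint is negative at $q$, namely the switch $z=t_{m-2,a_{m-2}}$. If $m=2$, no
constraint is negative at~$q$, and we let $z$ be the constraint~$y$. Define two points of
$E_q$:
\[ \tilde q:\quad c_\ell=z=0,\qquad\qquad \hat q:\quad x=z=0. \]
By~\eqref{eq:s} both are basic points, and $x\sim c_\ell(q)T^{-\ell}$ at~$\tilde q$. At
both points we have $y\sim|z(q)|\,T^{-3\ell}$ if $m\ge3$, and $y=0$ if $m=2$. Their old
coordinates therefore tend to~$q$.

Both points are simple vertices. Indeed, the switches of level $m-1$ or $m-2$ receive
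nonnegative terms, and every other old constraint outside the basis changes by $o(1)$.
Thus the path formed by the vertices $p(a,b;\sigma,\pm)$ continues from its last vertex
$p(a,B_m;\sigma,+)$ to $\tilde q$ and then to~$\hat q$. Along the two new edges $x$
decreases. They lie on the zero lines of $c_\ell$ and of~$z$, which have slope
$o(T^{-w})$. So Lemma~\ref{lem:lift}(c) and~\eqref{eq:Lambda} give monotone paths
\begin{equation}\label{eq:updown}
  \last(a)\ \longrightarrow\ \hat q\quad\text{if }\sigma=+,\qquad\qquad
  \hat q\ \longrightarrow\ \first(a)\quad\text{if }\sigma=-.
\end{equation}
The second path is the reset of level~$m$. Note also that $f(\hat q)\to f(q)$.

Now let $q=p(a;0,+)$ and $q'=p(a^+;0,-)$ in $S_{m-1}$. By~\eqref{eq:updown} it suffices
to find a monotone path from $\hat q$ to $\hat q'$.

Suppose first that $a^+$ arises from $a$ by increasing the last entry by one. Then the
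bases of $q$ and $q'$ differ in one element, and they have the same~$z$. So $\hat q$ and
$\hat q'$ are adjacent, and $f(q)<f(q')$ by Lemma~\ref{lem:signs}(b).

Otherwise $m\ge3$. Deleting the last entries of $a$ and $a^+$ leaves consecutive
sequences $\bar a$ and $\bar a^+$, and in $S_{m-1}$ we have
\[ \last(\bar a)=p(a;+,+),\qquad \first(\bar a^+)=p(a^+;-,-). \]
Regard these as vertices of $S_m$ with $x=y=0$. The basis of $\last(\bar a)$ arises from
that of $\hat q$ by exchanging the lighter member of the pair of level $m-2$ for~$y$.
Hence these two vertices are adjacent, and $f(\hat q)<f(\last(\bar a))$ by
Lemma~\ref{lem:signs}(d). In the same way, exchanging $y$ for the heavier member of the
pair of level $m-2$ gives an increasing edge from $\first(\bar a^+)$ to~$\hat q'$. By
induction there is a monotone path from $\last(\bar a)$ to $\first(\bar a^+)$ in the
face $x=y=0$.
\end{proof}

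\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $S_k$. For each admissible sequence $a$ of length $k-1$,
Lemma~\ref{lem:signs} gives the monotone path
\[ \first(a)\to p(a,e;+,-)\to p(a,e;+,+)\to p(a,e+1;+,-)\to\dots\to\last(a), \]
where the first step is omitted if $k=1$. Lemma~\ref{lem:reset} joins these paths into
one. It passes through $p(a;+,+)$ for every admissible sequence $a$ of length~$k$.
\end{proof}

\section{Proving the uniform bound}

Lemma~\ref{lem:corridor} and Proposition~\ref{prop:main} waste $O(1+\rho)$ facets. For
$r\ge k$ this costs only a constant factor. For $r<k$ each wasted facet costs a factor of
about $k/r$, which we have to recover.

\subsection{Using spare facets}

\begin{lemma}\label{lem:wedge}
Consider a bounded system on $\R^D$ with $n$ constraints, and a monotone path with $N$
marked vertices. Suppose that the constraints $s_1,\dots,s_g$ are positive at all marked
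vertices, and that $s_1$ vanishes at some vertex between any two consecutive marked ones.
Then for every $h\ge1$ there is a bounded system on $\R^{D+2gh}$ with $n+2gh$ constraints
and a monotone path with at least $h^gN$ vertices.
\end{lemma}

\begin{proof}
Add variables $w_1,\dots,w_{2h}$, each of which is also a constraint. Replace $s_1$ by
$w_0:=s_1-w_1-\dots-w_{2h}$, and $f$ by $f+\delta\sum_i i\,w_i$ with a small $\delta>0$.
If $g\ge2$, also replace $s_2$ by $s_2-K(w_1+w_3+\dots+w_{2h-1})$, where $K$ is so large
that $Ks_1>s_2$ at the marked vertices. The new system is bounded.

For each even $i$, a vertex $v$ of the old path has a copy $v^i$, at which $w_i=s_1(v)$
and all other $w_j$ vanish. These copies are simple vertices. For fixed $i$ they form a
monotone path, and all copies of $v$ coincide if $s_1(v)=0$.

Over a marked vertex $v$ we walk through $v^0,v^2,\dots,v^{2h}$. If $g=1$, these vertices
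are pairwise adjacent. If $g\ge2$, put $\theta=s_2(v)/K$, and insert between $v^i$ and
$v^{i+2}$ the two simple vertices with
\[ (w_i,w_{i+1},w_{i+2})\ =\ (s_1(v)-\theta,\ \theta,\ 0)\quad\text{and}\quad
   (0,\ \theta,\ s_1(v)-\theta). \]
The new $s_2$ vanishes at both. In either case the objective increases at each step.
From $v^{2h}$ we follow the copies with index $2h$ until $s_1$ vanishes, and then the
copies with index $0$ up to the next marked vertex.

Now mark $v^2,v^4,\dots,v^{2h}$ for each previously marked~$v$. This gives $hN$ marked
vertices. If $g\ge2$, they satisfy the hypothesis for $s_2,\dots,s_g$, and we repeat the
construction.
\end{proof}

\subsection{Proof of part (a) of the Theorem}

Let $k=\lfloor d/2\rfloor$ and $r=n-d$. By Lemma~\ref{lem:basic}(c), it suffices to
bound $M(2k,2k+r)/G(k,r)$ from below by a positive absolute constant.

\medskip\noindent\emph{Case 1: $r\ge k$.}
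We may assume $r\ge3203$, as this excludes only finitely many pairs $(k,r)$. Put
\[ r'=\Big\lfloor\frac{r-1601}{1+1600/(k+1)}\Big\rfloor\ \ge\ 1. \]
The corridor of Lemma~\ref{lem:corridor} for $(k,r')$ has cost at most $r-1$. We apply
Proposition~\ref{prop:main} to its first $k$ terms, with $R=r-1$. By
Lemma~\ref{lem:basic}, this yields $M(2k,2k+r)\ge\frac12G(k,r')$. Moreover,
\[ \frac{G(k,r')}{G(k,r)}=\prod_{i=1}^k\frac{r'+i}{r+i}
   \ \ge\ \Big(\frac{r'+1}{r+1}\Big)^k
   \ \ge\ \Big(1-\frac{1602}{r+1}\Big)^k\Big(1+\frac{1600}{k+1}\Big)^{-k}
   \ \ge\ e^{-4804}. \]

\medskip\noindent\emph{Case 2: $r<k$.}
Put $g=3201$ and $h=\lfloor k/r\rfloor$, so that $k\le2rh$.

Suppose first that $r<2(g+2)$. Apply Lemma~\ref{lem:wedge} to the point $\R^0$ with $r$
constant constraints~$1$. Together with Lemma~\ref{lem:basic} this gives
$M(2k,2k+r)\ge h^r$. On the other hand $G(k,r)\le(2k)^r\le(4r)^rh^r$, and $r$ is bounded.

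Now let $r\ge2(g+2)$, and put $r'=r-g$ and $k'=k-gh-2$. Since $k-gh\ge kr'/r>r'$, we have
$k'+1\ge r'$. So the corridor of Lemma~\ref{lem:corridor} for $(k',r')$ has cost at most
$R:=r'+3200$. Build the system $S_{k'+2}$ for this corridor, and make it bounded by
Lemma~\ref{lem:basic}(b). It then has $2(k'+2)+r$ constraints. Mark the vertices
$p(a;+,+)$ on its path. There are at least $\frac12G(k',r')$ of them.

The last two labels of $a$ always equal~$r'$. Hence the basis of a marked vertex consists
of members of $\{c_1,\dots,c_{r'+2k'}\}$ and of the same four further constraints. The
remaining
\[ 2(k'+2)+r-(r'+2k')-4\ =\ g \]
constraints are positive at all marked vertices. One of them is $c_{r'+2k'+1}$. It
vanishes at every vertex $\first(\cdot)$ of $S_{k'+2}$, and one such vertex lies between
any two consecutive marked ones. So Lemmas~\ref{lem:wedge} and~\ref{lem:basic}(a) give
\[ M(2k,2k+r)\ \ge\ \tfrac12\,h^g\,G(k',r'). \]
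It remains to compare binomial coefficients. Using $r'\ge r/2$ and
$(gh+2)/k\le(g+2)/r\le\frac12$, we get
\begin{align*}
  \frac{G(k,r)}{G(k,r')}&=\prod_{i=r'+1}^{r}\Big(1+\frac ki\Big)\ \le\ (5h)^g,\\
  \frac{G(k',r')}{G(k,r')}&=\prod_{i=1}^{r'}\Big(1-\frac{gh+2}{k+i}\Big)
  \ \ge\ \Big(1-\frac{g+2}{r}\Big)^r\ \ge\ e^{-2(g+2)}.
\end{align*}
Thus $M(2k,2k+r)\ge\frac12\,5^{-g}e^{-2(g+2)}\,G(k,r)$. The statement about $M(d,2d)$
follows from Stirling's formula.\hfill$\Box$

\section{Small dimension and small corank}

Part (b) of the Theorem follows from the two propositions of this section. Neither uses
switches. Instead, periodic sign patterns make the path turn around at every step.

\subsection{Small dimension}\label{sec:smalldim}

\begin{proposition}
$M(d,n)\ge(1-8d^2/n)\,\Mubt(d,n)$.
\end{proposition}

\begin{proof}
Assume $n>8d^2$, and put $k=\lfloor d/2\rfloor$ and $L=n-2k-3$. Define signs
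\[ \eps_m(j)=(-1)^j\ \text{ for odd }m,\qquad
   \eps_m(j)=(-1)^{\lfloor j/2\rfloor}\ \text{ for even }m. \]
For given $m$, let $j'$ be the least integer above $j$ with $\eps_m(j')=\eps_m(j)$. Then
\begin{equation}\label{eq:period}
  j'\le j+3,\qquad j''=j+4,\qquad \eps_{m+1}(j')=-\eps_{m+1}(j).
\end{equation}
Start with constant constraints $c_1=\dots=c_L=1$ on $\R^0$. In step $m=1,\dots,k$, lift
each $c_j$ with weight $j$ and sign $\eps_m(j)$, and leave the other constraints
unchanged. Also add two constraints $e_\pm$, obtained by lifting the zero function with
weight $L+1$ and signs~$\pm1$. Old paths persist in the face $x=y=0$, where $e_+=e_-=0$.

Let $q$ be a simple vertex whose basis consists of constraints $c_j$, the heaviest of
which has index $w$ and a nonzero multiplier. (In step $1$, let $q$ be the point $\R^0$
and $w=0$.) By Lemma~\ref{lem:lift}, the plane $E_q$ contains a path $\Gamma_q$ of simple
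vertices along which $x$ and $f$ are strictly monotone. It has two \emph{sides}
$\eps=\pm1$, which are joined at the origin $x=y=0$. The side $\eps$ consists of the
common zeros of two consecutive constraints among those of sign $\eps$ and weight
greater than~$w$. A \emph{run with offset $i$} is the subpath of one side given by all its
pairs $\{c_j,c_{j'}\}$ with $i+5\le j<j'\le L$. By~\eqref{eq:period}, the vertices with
$i+8\le j\le L-4$ are inner vertices of the run.

After step $1$ we have a monotone path with two runs of offset~$0$. Suppose that after
step $m$ we have a monotone path with a family of disjoint runs, and perform step $m+1$.
Let $v,v^+$ be consecutive vertices of a run. Their heaviest constraints have multipliers
of the same sign, by Lemma~\ref{lem:lift}(d), and are lifted with opposite signs,
by~\eqref{eq:period}. So $f$ increases along $\Gamma_v$ and $\Gamma_{v^+}$ in opposite
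directions.

Let $J$ be the largest index in the bases of $v$ and~$v^+$. On the side towards which $f$
increases along $\Gamma_v$, choose the outermost pair with both weights greater than~$J$,
or the origin if there is no such pair. This choice gives adjacent vertices of $\Gamma_v$
and $\Gamma_{v^+}$, whose objective values tend to $f(v)$ and $f(v^+)$. We cross from
$\Gamma_v$ to $\Gamma_{v^+}$ along this edge. Within each $\Gamma_v$ we then enter on the
lower side and leave on the upper side. At the two ends of a run we use the origin, and
the rest of the old path is kept. The result is a monotone path. If $v$ is an inner
vertex of a run, with pair $\{c_j,c_{j'}\}$, then $J\le j+4$ for both of its crossings.
So the new path contains two runs with offset $j$ in $\Gamma_v$, one on each side.

After step $k$ we therefore have an inner vertex of a run for each sequence with
$j_1\ge8$, $j_{i+1}\ge j_i+8$ and $j_k\le L-4$. The number of these sequences is
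$\binom{n-9k-7}{k}$.

If $d$ is odd, add one more variable $x$ and the constraints $1\pm x$, and replace $c_j$ by
$c_j-\eps_{k+1}(j)T^{j-L-1}x$. Each vertex of the path becomes an edge. As before, the
direction in which $f$ increases on these edges alternates along each run. So the path can
traverse the edge over every inner vertex, which doubles the count.

We have used at most $n-1$ constraints, so Lemma~\ref{lem:basic} applies.
By~\eqref{eq:ubt}, $\Mubt(d,n)$ is at most $\binom nk$ for even $d$ and at most
$2\binom nk$ for odd~$d$. Finally,
\[ \binom{n-9k-7}{k}\Big/\binom nk\ \ge\ 1-\frac{k(9k+7)}{n-k}\ \ge\ 1-\frac{8d^2}{n}.
   \qedhere \]
\end{proof}

\subsection{Small corank}

\begin{proposition}
$M(d,n)\ge(1-28r^2/n)\,\Mubt(d,n)$, where $r=n-d$.
\end{proposition}

\begin{proof}
Assume $n>28r^2$, and put $L=n-2(r-1)$. We work with nonnegative variables subject to
linear equations. A simple vertex is then given by its support, which is a column basis,
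and two simple vertices are adjacent if their supports differ by one exchange.

Let $\eps_1(j)=1$. For $m\ge2$, let $\eps_m(j)=(-1)^{\lfloor j/2^e\rfloor}$, where
$e\in\{0,1,2\}$ and $e\equiv m-2\pmod3$. A \emph{class of level $m$} is a maximal set of
integers on which $\eps_{m-1}$ and $\eps_m$ are constant; the only class of level $1$
is~$\mathbb Z$. Consecutive members of a class differ by at most~$7$, and $\eps_{m+1}$
alternates along each class of level~$m$.

At level $m$ we will have $m$ equations and a monotone path with disjoint \emph{runs}. A
run with offset $i$ is a subpath whose supports have the form $X\cup\{x_j\}$. Here $X$ is
a fixed set of $m-1$ variables $x_l$ with $l\le i$, and $j$ passes monotonically through
the members of a class of level $m$ in $[i+8,L]$. We also require:
\begin{itemize}
\item[$(*)$] At each vertex of a run, the reduced costs $\kappa(l)$ of the variables $x_l$
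  with $l>j$ are nonzero, and the sign of $\eps_m(l)\kappa(l)$ does not depend on~$l$.
\end{itemize}
At level $1$ we take the simplex $x_1+\dots+x_L=1$ with $f=\sum_j jx_j$. Its vertices form
one run with offset~$-7$.

To reach level $m+1$, write $\eps=\eps_{m+1}$, and add two variables $u,u'\ge0$ and the
equation
\[ z:=\sum_{l=1}^L\eps(l)\,T^lx_l\ =\ u-u'. \]
For large $T$, the function $z$ is nonzero at all vertices of the old path. Setting
$u=\max(z,0)$ and $u'=\max(-z,0)$ turns it into a monotone path of the new system, with
an additional vertex on each edge where $z$ changes sign.

Let $v$ be an inner vertex of a run, with support $X\cup\{x_j\}$. Then
$z(v)\sim\eps(j)x_j(v)T^j$, so $z$ changes sign on both edges of the run at~$v$. The
indices $j$ of neighbors in a run differ by at most~$7$. So at the two additional
vertices, $f$ differs from $f(v)$ by at least a positive constant times $T^{-7}$.

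Now let $j+8\le l\le L$ and $\eps(l)=-\eps(j)$. On the old edge at $v$ along which $x_l$
enters, $z$ vanishes at a point $v_l$ with $x_l\sim x_j(v)T^{j-l}$. This is a simple
vertex of the new system, with support $X\cup\{x_j,x_l\}$, and
\[ f(v_l)-f(v)\ \sim\ \kappa(l)\,x_j(v)\,T^{j-l}\ =\ O(T^{-8}). \]
The $v_l$ are adjacent to each other and to the two additional vertices. If there are any,
we replace $v$ by all of them, sorted by~$f$. Those with $\kappa(l)<0$ come first, with
$l$ increasing. Those with $\kappa(l)>0$ follow, with $l$ decreasing. By $(*)$, these two
groups correspond to classes of level $m+1$, so they form runs with offset~$j$. At $v_l$,
the reduced cost of $x_h$ for $h>l$ is asymptotic to
$-\eps(h)\eps(l)T^{h-l}\kappa(l)$. Hence $(*)$ holds again.

The vertices of a run with $i+15\le j\le L-7$ are inner vertices. So at level $r$ the path
has a vertex for every sequence with
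\[ j_1\ge8,\qquad j_{m+1}\ge j_m+15,\qquad j_r\le L-7,\qquad
   \eps_{m+1}(j_{m+1})=-\eps_{m+1}(j_m). \]
To count such sequences, choose $r$ blocks $\{8t,\dots,8t+7\}$ with $1\le t\le L/8-2$,
whose indices $t$ differ by at least~$3$. There are $8$ choices for $j_1$ in the first
block, and then $4$ choices in each further block. This gives at least
\[ 2\cdot4^r\binom{\lfloor L/8\rfloor-2r}{r}\ \ge\ \frac{2\,(n/2-13r)^r}{r!} \]
vertices. There are $n$ variables and $r$ equations. To make the system bounded, add a
small positive multiple of the sum of all variables $u,u'$ to the left side of the first
equation. The path survives this perturbation, so Lemma~\ref{lem:basic}(a) applies. Since
$\Mubt(d,n)\le2(n/2+r)^r/r!$, we obtain
\[ \frac{M(d,n)}{\Mubt(d,n)}\ \ge\ \Big(1-\frac{14r}{n/2+r}\Big)^r
   \ \ge\ 1-\frac{28r^2}{n}. \qedhere \]
\end{proof}

\section{Some problems}

The Theorem determines the order of magnitude of $M(d,n)$, but not its exact value. The
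following questions remain open.
\begin{compactitem}[~$\bullet$~]
\item Does $M(d,n)/\Mubt(d,n)$ tend to $1$ as $n\to\infty$, uniformly in~$d$? The
  construction of Section~\ref{sec:main} loses a constant factor in its last levels, where
  no later levels are left to recycle the switches.
\item What is the infimum of this ratio? It is positive by part~(a) of the Theorem, and
  at most $29/30$ by~\cite{PZ}.
\item Is $M(d,d+3)<\Mubt(d,d+3)$ for every even $d\ge6$? By part~(b), the difference is
  at most $O(d^2)$.
\end{compactitem}

\end{document}
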